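# Bulk-boundary correspondence for pseudo-time-reversal-symmetric bosonic excitations beyond the Bogoliubov approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathbb Z_2$ index of bosonic Bogoliubov bands predicts helical edge modes, but this prediction rests on a quadratic Hamiltonian. We prove it for gapped interacting lattice Hamiltonians that need not conserve the number of quasiparticles. The index is defined from the exact many-body bands below the bulk two-particle threshold. If it is nontrivial, the many-body spectrum fills the band gap for every symmetric boundary that keeps the vacuum stable, however strongly interacting or disordered. For a periodic boundary, each energy in the gap either lies in a multiparticle continuum or is crossed by an odd number of Kramers pairs of undamped edge branches. This remains true when other continua lie below that energy. The same results hold for the Chern number, with no symmetry at all. We apply them to a pinned condensate with interspecies interactions, and show by a second model that the stability assumption cannot be dropped.

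## I. Introduction

Band topology does not depend on particle statistics, and bosonic quasiparticles can carry the same invariants as electrons. Chern numbers have been assigned to magnons [1] and to the Bogoliubov excitations of lattice condensates [2]. For quadratic Hamiltonians the resulting edge states are established rigorously, even with disorder [3]. A recent symmetry classification of boundary zero modes is given in Ref. [4].

The $\mathbb Z_2$ phase of Kane and Mele [5,6] also has a bosonic counterpart, protected by a pseudo-time-reversal symmetry (PTRS) that squares to $-1$ [7]. Wang, Zheng and Deng [8] developed this theory for condensates. They gave equivalent formulas for the index and checked the bulk-boundary correspondence numerically in two models. They found that interspecies interactions destroy the PTRS of those models, and they left open what happens beyond the Bogoliubov approximation.

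Existing evidence on interactions points both ways. Nonlinear spin-wave theory shows that decay can wash out chiral edge magnons [9], whereas tensor-network calculations find persistent end modes in a spin ladder [10]. Closest to this work, Ref. [11] defines Chern numbers for dressed bands and finds the correspondence intact as long as an energy gap protects the edge mode. Chern numbers and edge states of few-body bound states have also been studied at fixed particle number [12,13].

The difficulty is that a bosonic edge mode has finite energy. A boundary can bind quasiparticles far below the bulk bands, and the edge mode can then decay into many of them. At each momentum there are infinitely many such states, and they might absorb the edge branch for good. Green's function arguments do not exclude this, because a pole can be traded for a zero [14].

In this work we prove that the branch cannot be lost: the index fixes the number of edge branches at every gap energy outside the continua. The main new ingredient is a counting lemma, which extends the Nielsen–Ninomiya theorem [15] to bound states lying above multiparticle continua. To our knowledge, neither this lemma nor the resulting correspondence has been proved before.

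Section II sets up the Hamiltonians and their clustering properties. Section III defines the index and proves the correspondence. Section IV treats two toy models, and Sec. V discusses the scope of the result. Auxiliary proofs are in the appendices.

## II. Preliminary

### A. Interacting bosons

Unit cells are labeled by $(x,y)\in\mathbb Z^2$ in the bulk, with $y\ge0$ in the half-plane. Each cell has a finite-dimensional Hilbert space, describing spins or bosons with an occupation cutoff. Fix an orthonormal basis of it containing a state $|0\rangle$.

A *configuration* $\gamma$ assigns basis states to the cells, all but finitely many being $|0\rangle$. The other cells are *excited*, and $N$ counts them. The configurations form an orthonormal basis of the many-body space.

We consider Hamiltonians
$$
H=\sum_X h_X,\qquad h_X=h_X^\dagger,\qquad h_X\bigotimes_{\mathbf r\in X}|0\rangle=0, \tag{1}
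$$
where $h_X$ acts on the finite set $X$. We assume that
$$
J_R=\sup_{\mathbf r}\sum_{X\ni\mathbf r,\ \operatorname{diam}X\ge R}\|h_X\|
$$
is finite and decays faster than any power of $R$, written $O(R^{-\infty})$. Let $N_X$ count the excited cells in $X$. Since $\pm h_X\le\|h_X\|N_X$, we have $H\le JN$ with $J=J_0$. We call $H$ *admissible* if also
$$
H\ge cN\quad\text{for some }c>0. \tag{2}
$$
The vacuum is then the exact ground state, and we remove it from the Hilbert space.

The terms $h_X$ may split and merge quasiparticles in any way. Appendix D shows that every weakly coupled lattice with a nondegenerate on-site ground state takes this form after a quasi-local dressing, whatever its on-site interactions.

The bulk Hamiltonian $H_b$ is admissible and translation invariant, with excitation gap $\Delta$. A *boundary* is an admissible $H$ on the half-plane whose terms equal those of $H_b$ unless $X$ meets the row $y=0$. The remaining terms need not be small or periodic.

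### B. Locality and clustering

The distance between two configurations is the Hausdorff distance between their sets of excited cells. An operator is *$(R,m)$-local* if its matrix elements vanish unless both configurations have $N\le m$ and are at distance at most $R$. A bounded family $A_n$ is *quasi-local* if, for each $\epsilon>0$, there are $R$ and $m$ such that every $A_n$ is within $\epsilon$ of an $(R,m)$-local operator.

Let $f$ be continuous on $[0,\infty)$ and vanish at infinity. Then $f(H)$ is quasi-local. Indeed, $f(H)=g(H^{-1})$ with $g$ continuous and $g(0)=0$, and
$$
H^{-1}=N^{-1/2}K^{-1}N^{-1/2},\qquad c\le K=N^{-1/2}HN^{-1/2}\le J. \tag{3}
$$
Approximate $g$ and $K^{-1}$ by polynomials, truncate the interaction to finite range, and replace the outer factors in $H^{-1}$ by $N^{-1/2}1_{N\le m}$. Each step is accurate in norm. The result is local, because $h_X$ only connects configurations that both have an excited cell in $X$. We call it a *standard approximant*. Its formula depends only on $f$, $c$, the bounds $J_R$ and the accuracy.

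Let $\gamma_n$ be a sequence with bounded $N$. We write $A_n\simeq B_n$ at $\gamma_n$ if their matrix elements differ by $o(1)$ between any two sequences that have bounded $N$ and stay at bounded distance from $\gamma_n$. For quasi-local families this relation is preserved by sums and products. For Hermitian families it is therefore preserved by continuous functions vanishing at zero.

**Lemma 1.**

(i) Let $A_n$ and $B_n$ be quasi-local. If every sequence $\gamma_n$ with bounded $N$ has a subsequence at which $A_n\simeq B_n$, then $\|A_n-B_n\|\to0$.

(ii) Suppose $\gamma_n$ consists of two nonempty parts whose separation diverges. Identify nearby configurations with pairs of such parts. Then
$$
f(H)\simeq f(H\otimes1+1\otimes H). \tag{4}
$$
On a part that recedes from the boundary, $H$ may be replaced by $H_b$. If all of $\gamma_n$ recedes, then $f(H)\simeq f(H_b)$.

The proof, in Appendix A, follows the limit-operator approach to the Hunziker–van Winter–Zhislin theorem [16].

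## III. $\mathbb Z_2$ invariant and bulk-boundary correspondence

### A. Pseudo-time-reversal symmetry

Let $\mathcal T$ be a product of identical on-site antiunitaries that fix $|0\rangle$ and square to $\pm1$ on each basis state. We say that $H$ has PTRS if every $h_X$ commutes with $\mathcal T$. The parity $\mathcal T^2=\pm1$ is then conserved, and Kramers' theorem holds exactly in the odd sector.

Any operator $a$ that changes the parity has $\langle a\rangle=0$ in a symmetric state. A condensate can therefore preserve this symmetry only if it forms in an even species. In the models of Ref. [8] the Kramers doublet itself condenses, so their PTRS is a property of the quadratic Hamiltonian and not of the condensed state.

Write $H^\pm$ and $H_b^\pm$ for the restrictions to the two sectors, and $S^\pm$ and $S_b^\pm$ for their spectra. The closed set
$$
S_2=S^++S^-
$$
consists of the odd-sector energies of two independent excitations. Each of these may itself be composite, so $S_2$ includes all multiparticle continua.

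**Lemma 2.**

(i) $S_b^\pm\subset S^\pm$. For a periodic boundary, $S_2\subset S^-$.

(ii) If $f$ vanishes on $[2\Delta,\infty)$, then $f(H_b)$ is the norm limit of its compressions to configurations of bounded diameter.

(iii) If $f$ vanishes on $[\Delta,\infty)$, then $f(H)$ is the norm limit of its compressions to configurations of bounded height.

(iv) If $f$ vanishes on $S_2\cup S_b^-$, then $f(H^-)$ is the norm limit of its compressions to configurations of bounded diameter and height.

This is also proved in Appendix A.

### B. The invariant of the exact bands

Label a bulk configuration by its leftmost column, its top row and its shape. Fourier transformation in the first two labels gives operators $H_b(\mathbf k)$ on the space of shapes.

The part of $K(\mathbf k)$ with range $R$ is a trigonometric polynomial of degree at most $R$ and norm $O(R^{-\infty})$. Hence $H_b(\mathbf k)^{-1}$ is smooth in $\mathbf k$.

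Fix $E<2\Delta$ with $E\notin S_b^-$, and let $P$ be the spectral projector of $H_b^-$ below $E$. By Lemma 2(ii), $P(\mathbf k)$ has finite rank. It is smooth and obeys $\mathcal TP(\mathbf k)\mathcal T^{-1}=P(-\mathbf k)$. Its range consists of exact many-body eigenstates.

Let $\mathbf A=i\sum_n\langle u_n|\nabla u_n\rangle$ be the Berry connection of a frame of this range, and let $\Omega$ be its curvature. Following Fu and Kane [6], we set
$$
\nu(E)=\frac1{2\pi}\left[\oint_{\partial\mathrm{HBZ}}\mathbf A\cdot d\mathbf k-\int_{\mathrm{HBZ}}\Omega\,d^2k\right]\bmod2. \tag{5}
$$
Here HBZ is the half zone $0\le k_x\le\pi$, and the frame consists of Kramers pairs on its boundary. Without symmetry, $P$ is the projector of $H_b$ below $E$, and $C(E)=\frac1{2\pi}\int\Omega\,d^2k$ is its Chern number.

Equation (5) is the formula of Refs. [7,8] applied to the exact bands. A positive-definite Bogoliubov Hamiltonian is locally equivalent to a number-conserving one [17]. For such a Hamiltonian $E<2\Delta$ is no restriction, since adding a multiple of the quasiparticle number raises $2\Delta$ twice as fast as the bands.

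We use the following known result [18,19]. A smooth family of finite-rank projectors on the two-torus has a smooth periodic frame if $C=0$. For a symmetric family, the frame can be chosen real if $\mathcal T^2=1$, and in Kramers pairs if $\mathcal T^2=-1$ and $\nu=0$.

For operators invariant along $x$, write $k=k_x$. Let $\mathrm{sf}_q$ be the spectral flow [20], that is, the net number of eigenvalues crossing a given level upward as $k$ runs from $0$ to $q$. By Kramers' theorem, a small shift of the level does not change the parity of $\mathrm{sf}_\pi$ in the odd sector.

Let $\chi_W$ project onto configurations with top row at most $W$.

**Lemma 3.** The spectrum of $(\chi_WP\chi_W)(k)$ in $(0,1)$ is discrete. Its flow through $1/2$ satisfies $\mathrm{sf}_{2\pi}=-C$. With PTRS, $\mathrm{sf}_\pi=\nu\bmod2$.

This is the familiar one-body correspondence [21,22]. Appendix B gives a short proof that allows infinitely many shapes.

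### C. The correspondence

**Theorem.** Let $H_b$ have PTRS, and let $E<2\Delta$ with $E\notin S_b^-$. Let $H$ be any boundary with PTRS.

(a) Suppose $H$ is periodic along the edge and $E\notin S_2$. Then near $E$ the spectrum of $H^-(k)$ consists of isolated eigenvalues of finite multiplicity, with eigenvectors bound to the edge. Their flow through $E$ is
$$
\mathrm{sf}_\pi=\nu(E)\bmod2. \tag{6}
$$

(b) If $\nu(E)=1$, then $E\in S^-$, whether or not $H$ is periodic.

(c) Without any symmetry, drop the parity labels and put $S_2=S+S$. Then (a) holds with Eq. (6) replaced by $\mathrm{sf}_{2\pi}=-C(E)$, and (b) holds whenever $C(E)\ne0$.

No assumption is made about the spectrum of $H$ below $E$. An edge branch that dissolves into a boundary continuum must thus reappear in every window of the bulk gap that is free of continua.

### D. Counting states in a strip

Given two configurations, list the columns in which either has an excited cell. Break this list at every run of more than $R$ empty columns, and call the resulting pieces of the pair its *$R$-blocks*.

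An $(R,m)$-local operator is a *cluster operator* if its matrix elements depend only on the unordered collection of $R$-blocks, each taken up to horizontal translation.

A product of $n$ such operators is a cluster operator with parameters $(3nR,m)$. Indeed, all intermediate configurations stay within $nR$ of the initial one. They therefore split along the same $3nR$-blocks and move with them. In particular, standard approximants are cluster operators when the boundary has period one.

A *strip operator* is a norm limit of cluster operators, each supported in some strip $0\le y\le h$.

**Lemma 4.** Let $B$ be a Hermitian strip operator. Suppose an open interval $I\subset(0,1)$ is free of essential spectrum of $B(k)$ for all $k$. Then the flow through a level in $I$ satisfies $\mathrm{sf}_{2\pi}=0$. If $B$ acts in the odd sector and commutes with $\mathcal T$, then $\mathrm{sf}_\pi$ is even.

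*Proof.* These flows are stable under small perturbations that respect the symmetry. After shrinking $I$, we may thus assume that $B$ is itself a cluster operator with parameters $(R,m)$. We restrict to configurations in its strip with $N\le m$, and to the odd sector in the symmetric case.

*Step 1: closing the strip into a ring.* On a long ring of $L$ columns, every pair of configurations leaves a run of more than $R$ columns empty. Cut the ring there and take the matrix element of $B$. The result does not depend on the cut and defines a Hermitian matrix $B_L$.

This matrix has dimension $O(L^m)$ and uniformly bounded norm. It commutes with the translation $\tau$, and with $\mathcal T$ if $B$ does. Write $\mathrm{Tr}_j$ for the trace in the sector of momentum $k_j=2\pi j/L$.

Put $n=\lfloor\sqrt L\rfloor$. For large $L$, every pair also leaves more than $3nR$ consecutive columns empty. Hence $p(B_L)=p(B)_L$ for every polynomial $p$ of degree at most $n$. On a fixed interval containing all the spectra, any smooth function is within $O(L^{-\infty})$ of such a polynomial.

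*Step 2: the ring has the same levels in $I$.* We claim that for smooth $\psi$ with compact support in $I$,
$$
\max_j\big|\mathrm{Tr}_j\,\psi(B_L)-\mathrm{Tr}\,\psi(B(k_j))\big|\to0. \tag{7}
$$
Approximate $\psi$ by $p$ as above. Write $p(B)=B'+B''$, where $B'$ contains the matrix elements whose pair forms a single $3nR$-block.

The operators $\psi(B(k))$ have finite rank and are continuous in $k$. So the matrix elements of $\psi(B)$ tend to zero as the configurations become wide. An element of $B''$ is unchanged when its blocks are pulled infinitely far apart. It is therefore at most $\|p(B)-\psi(B)\|=O(L^{-\infty})$.

Each row of $B''$ has polynomially many nonzero entries. Thus $B''$ has norm $O(L^{-\infty})$, both on the line and on the ring.

The operator $B'$ involves only configurations of width $O(\sqrt L)$. At momentum $k_j$ it is therefore the same finite matrix on the line and on the ring. All ranks involved are polynomial in $L$, and Eq. (7) follows.

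*Step 3: an integer sequence.* Let $\phi$ be a smooth step from $0$ to $1$ with its transition inside $I$, and let $\theta_\lambda$ be the sharp step at $\lambda$. Take the flow through a level $\lambda_0\in I$ that is not an eigenvalue at $k=0,\pi$. Define
$$
\mathcal N_j=\mathrm{Tr}_j\,\phi(B_L),\qquad \xi(k)=\mathrm{Tr}\,(\phi-\theta_{\lambda_0})(B(k))+\mathrm{sf}_k .
$$
The jumps of the two terms in $\xi$ cancel. So $\xi$ is continuous, and $\xi(k+2\pi)=\xi(k)+\mathrm{sf}_{2\pi}$.

Cover the zone by finitely many intervals, on each of which a neighborhood of some $\lambda\in I$ is free of spectrum. Let $\phi_\lambda$ be a smooth step with its transition inside that neighborhood.

Applying Eq. (7) to a nonnegative bump shows that, for large $L$, $B_L$ has no eigenvalue in the transition region at these momenta. Hence $\mathrm{Tr}_j\,\phi_\lambda(B_L)$ is an integer. Applying Eq. (7) to $\phi-\phi_\lambda$ then gives, uniformly in $j$,
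$$
\mathcal N_j=\xi(k_j)+z_j+o(1),\qquad z_j\in\mathbb Z,\qquad z_{j+L}=z_j-\mathrm{sf}_{2\pi}. \tag{8}
$$
At $k=0,\pi$ we may take $\lambda=\lambda_0$. In the symmetric case $\mathrm{Tr}_j\,\phi_{\lambda_0}(B_L)$ is even there, by Kramers' theorem. So for even $L$,
$$
z_0=0\bmod2,\qquad z_{L/2}=\mathrm{sf}_\pi\bmod2. \tag{9}
$$

*Step 4: the sequence is rigid.* Let $M=m!$, and let $L$ be a multiple of $2M$. With $p$ now approximating $\phi$,
$$
\mathcal N_j=\frac1L\sum_{a=0}^{L-1}e^{ik_ja}\,\mathrm{Tr}[p(B_L)\tau^a]+O(L^{-\infty}). \tag{10}
$$
The $a$th trace is $O(L^m)$. It vanishes unless some configuration is within distance $nR$ of its own translate by $a$.

For such a configuration, send each occupied column $x$ to an occupied column within $nR$ of $x+a$. There are at most $m$ occupied columns, so this map has a cycle of length $q\le m$. Then $qa$ is within $qnR$ of a multiple of $L$. Since $q$ divides $M$,
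$$
e^{2\pi iMa/L}-1=O(L^{-1/2}). \tag{11}
$$

Taking the difference $\mathcal N_{j+M}-\mathcal N_j$ multiplies the $a$th term of Eq. (10) by this factor. The $(2m+1)$th such difference of $\mathcal N_j$ is therefore $O(L^{-1/2})$. That of $\xi(k_j)$ is $o(1)$ by uniform continuity. That of $z_j$ is an integer, so it vanishes for large $L$.

Thus $z_{Ml}$ is a polynomial in the integer $l$. By Eq. (8) it has degree at most one and slope $-M\,\mathrm{sf}_{2\pi}/L$. The slope is an integer, so for large $L$ it is zero. This gives $\mathrm{sf}_{2\pi}=0$ and $z_{L/2}=z_0$. Equation (9) completes the proof. ∎

### E. Proof for periodic boundaries

We treat the symmetric case. For part (c), drop parities and use $\mathrm{sf}_{2\pi}$ and $C$ throughout.

By merging columns we may assume that the period is one. This preserves the flows in Lemma 3, because half of the folded zone covers $[0,\pi]$ exactly once, up to $k\to-k$.

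Choose a closed interval around $E$ that lies below $2\Delta$ and misses $S_2\cup S_b^-$. Let $\varphi$ be continuous, equal to $1$ below this interval and $0$ above it, and strictly decreasing on it, with $\varphi(E)=1/2$. Put $F=\varphi(H^-)$.

By Lemma 2(iv), the spectrum of $F(k)$ in $(0,1)$ is discrete, with eigenvectors bound to the edge. Its flow through $1/2$ is minus the flow in Eq. (6).

We prove Eq. (6) by induction on $\lfloor E/c\rfloor$, assuming it for all energies at most $E-c$. The plan is to cut $F$ at a large height $W$ and apply Lemma 4. The cut also affects states with one particle at the edge and another near height $W$, and we deal with those first.

*Mixed states.* Let $s\in S^\alpha$, where $\alpha=\pm$. Since our interval misses $S_2$, its translate by $-s$ misses $S^{-\alpha}\supset S_b^{-\alpha}$.

Hence $\varphi(s+H_b^{-\alpha})$ is the bulk spectral projector below $E-s$. It is locally constant in $s\in S^\alpha$, and it vanishes unless $s<E-\Delta<\Delta$. On the odd sector this gives a finite sum,
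$$
\varphi(H\otimes1+1\otimes H_b)=\sum_j\Pi_j\otimes P_j. \tag{12}
$$
The $\Pi_j$ are mutually orthogonal spectral projectors of the operators $H^{\alpha_j}$. Each is a continuous function of $H^{\alpha_j}$ vanishing on $[\Delta,\infty)$, so Lemma 2(iii) applies to it. Each $P_j$ is the projector of $H_b^{-\alpha_j}$ below an energy
$$
E_j\le E-c,\qquad E_j\notin S^{-\alpha_j}.
$$

If $P_j$ is odd, then $E_j\notin S_2$ by Lemma 2(i), and no branch crosses $E_j$. The induction hypothesis gives $\nu(E_j)=0$. If $P_j$ is even, there is no obstruction. For $E<c$ the sum is empty, which starts the induction.

Every $P_j$ therefore has a symmetric smooth frame. This defines an isometry $U_j$ from $\ell^2(\mathbb Z^2)\otimes\mathbb C^{n_j}$ onto the range of $P_j$, where $n_j$ is the number of bands. Let $\vartheta_W$ project onto $y\le W$ in its domain, and set
$$
D_{j,W}=U_j\vartheta_WU_j^\dagger-\chi_WP_j\chi_W. \tag{13}
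$$
This operator commutes with $\mathcal T$.

It is also *concentrated at the cut*: it is a norm limit of local operators on configurations of bounded diameter near row $W$, uniformly in $W$. To see this, approximate the frame by a trigonometric polynomial involving finitely many shapes. The two terms in Eq. (13) then cancel away from the cut.

Put $G_W=\chi_WP\chi_W$. The same argument shows that $G_W-G_W^2=\chi_WP(1-\chi_W)P\chi_W$ is concentrated at the cut. So is $\psi(G_W)$ for any continuous $\psi$ with compact support in $(0,1)$. We may thus regard $\psi(G_W)$ as acting on the half-plane, with an error $o(1)$ as $W\to\infty$.

*The strip operator.* Factor the cells into the rows $y\le W/2$ and $y>W/2$, and define
$$
Q_W=\chi_WF\chi_W+\sum_j\Pi_j^{\rm low}\otimes D_{j,W}^{\rm up}. \tag{14}
$$
The superscripts denote compression to the respective rows.

Such compressions and tensor products of cluster operators are again cluster operators. Hence $Q_W$ is a Hermitian strip operator commuting with $\mathcal T$. The family $Q_W$ is quasi-local.

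We claim that for every $\psi$ as above,
$$
\|\psi(Q_W)-\psi(F)-\psi(G_W)\|\to0,\qquad\|\psi(F)\psi(G_W)\|\to0. \tag{15}
$$
By Lemma 1(i), it suffices to check this at sequences $\gamma_W$ with bounded $N$. After passing to a subsequence, there are four cases.

1. The top row of $\gamma_W$ lies below $W$ at a diverging distance. Then $Q_W\simeq F$ and $\psi(G_W)\simeq0$.

2. The top row lies above $W$ at a diverging distance. Then $\psi(Q_W)$, $\psi(F)$ and $\psi(G_W)$ are all $\simeq0$.

3. All excited cells stay at bounded distance from row $W$. Then $F\simeq P$, and the sum in Eq. (14) does not contribute. So $Q_W\simeq G_W$ and $\psi(F)\simeq0$.

4. One nonempty part stays at bounded distance from row $W$, and the rest is nonempty and lies below it at a diverging distance.

In case 4, Eqs. (4) and (12) give $F\simeq\sum_j\Pi_j\otimes P_j$, and $\chi_W$ acts on the second factor.

The sum in Eq. (14) is $\simeq\sum_j\Pi_j\otimes D_{j,W}$. Indeed, if the lower part has bounded height, the two factorizations coincide. Otherwise some excited cell is far from both row $0$ and row $W$, and both expressions are $\simeq0$.

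Therefore
$$
Q_W\simeq\sum_j\Pi_j\otimes U_j\vartheta_WU_j^\dagger .
$$
The right side is a projector, so $\psi(Q_W)\simeq0$. Likewise $\psi(F)\simeq0$, and $\psi(G_W)\simeq0$ because the diameter diverges. This proves Eq. (15).

*Adding the flows.* For large $W$, Eq. (15) shows that $Q_W(k)$ has no essential spectrum near $1/2$. The spectrum of $G_W(k)$ does not depend on $W$.

Spectral flow is computed from finitely many eigenvalue counts, in intervals whose endpoints avoid the spectrum [20]. Choose these endpoints for $F$ and $G_W$ simultaneously. By Eq. (15) they also avoid the spectrum of $Q_W$, and the counts add. Thus
$$
\mathrm{sf}(Q_W)=\mathrm{sf}(F)+\mathrm{sf}(G_W).
$$
Lemmas 3 and 4 now give part (a).

If $E\notin S^-$, then $E\notin S_2$ by Lemma 2(i), and the flow is zero. So $\nu(E)=0$, which is part (b) for periodic boundaries. Appendix C removes the periodicity. ∎

## IV. Toy models

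### A. Kane-Mele model with a pinned condensate

On the honeycomb lattice, take a condensed species $b$ and a doublet $a_\uparrow,a_\downarrow$, with an occupation cutoff. Let $\mathcal T$ fix $b$ and send $a_\uparrow\to a_\downarrow$ and $a_\downarrow\to-a_\uparrow$. Then $\mathcal T^2=(-1)^{n_a}$, where $n_a$ counts the $a$ atoms.

The Hamiltonian is $\sum_iH_i+tV$, with
$$
\begin{aligned}
H_i={}&-\zeta(b+b^\dagger)-\mu n_b+qn_a+\tfrac{U_b}2n_b(n_b-1)+U_{ab}n_an_b\\
&+\tfrac U2\sum_sn_s(n_s-1)+\lambda Un_\uparrow n_\downarrow+g\,(i\,b^\dagger b^\dagger a_\uparrow a_\downarrow+\text{h.c.}),\\
V={}&-\sum_{\langle i,j\rangle}(a_i^\dagger a_j+\beta\,b_i^\dagger b_j)-i\lambda_s\sum_{\langle\!\langle i,j\rangle\!\rangle}v_{ij}\,a_i^\dagger s_3a_j .
\end{aligned} \tag{16}
$$
Here $v_{ij}=\pm1$ are the Kane-Mele signs [5], $s_3$ acts on the doublet, and $\lambda_s\ne0$. The field $\zeta$ pins the condensate phase. Every term commutes with $\mathcal T$, including the interspecies interactions and the spin-changing collision $g$.

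Assume that $H_i$ has a unique ground state $|0\rangle$. Assume also that its first excited level, at excitation energy $\varepsilon$, is a single doublet $|{\uparrow}\rangle,|{\downarrow}\rangle$ with $n_\uparrow-n_\downarrow=\pm1$, and that
$$
Z=|\langle{\uparrow}|a_\uparrow^\dagger|0\rangle|^2+|\langle{\uparrow}|a_\downarrow|0\rangle|^2>0 .
$$

These assumptions hold on a nonempty open set of parameters. For $g=0$ and $\zeta>0$, the Perron–Frobenius theorem gives a unique positive $b$ ground state at each $a$ occupation. One then tunes $q$ to make $\varepsilon$ small and positive, and takes $U$ and $\lambda U$ large. This yields $Z>0$ and $\langle b\rangle>0$.

For small $t>0$, Appendix D brings the model to the admissible form $H_0+t\tilde V_t$, both in the bulk and with a plain edge. Here $H_0=\sum_iH_i$, shifted to have zero ground-state energy. Equation (3) gives, in norm,
$$
H_b^{-1}=H_0^{-1}-tH_0^{-1}\tilde V_0H_0^{-1}+o(t).
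$$

Degenerate perturbation theory at the isolated level $\varepsilon$ now requires only the matrix elements of $V$ between one-doublet states. The $b$ hopping cannot move an odd excitation and gives a constant shift $\kappa$.

The $a$ hopping moves an $\uparrow$ excitation through $a_{i\uparrow}^\dagger a_{j\uparrow}$ or through $a_{j\downarrow}^\dagger a_{i\downarrow}$. By time reversal these two terms have equal coefficients, so their weights add up to $Z$. The four lowest exact bands are thus described by
$$
\varepsilon+t\,[\kappa+Zh_{\rm KM}(\mathbf k)]+o(t), \tag{17}
$$
where $h_{\rm KM}$ is the Kane-Mele Bloch matrix.

The middle gap of $h_{\rm KM}$ is open and has index one [5]. The projector onto the lower exact pair converges uniformly to that of $h_{\rm KM}$ as $t\to0$. Hence $\nu=1$ in the middle gap for small $t$. Since $\Delta=\varepsilon+O(t)$, this gap lies below $2\Delta$.

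The theorem therefore applies to every symmetric boundary of this model. The interspecies couplings need not be small compared with the hopping.

### B. Kane-Mele model with soft boundary spins

The second model shows that $c>0$ is needed in Eq. (2). Its mechanism is related to the fragility of antiunitary protection in the presence of an environment [23].

Take hard-core bosons with hopping matrix $\mu+h_{\rm KM}$, where $\mu$ is large. Add a two-level system $\sigma$ to each cell, on which $\mathcal T$ acts as complex conjugation. Its excitation energy is $\mu$, except at one boundary cell in each segment of $\ell$ columns, where it is $\delta$. The bulk has $\nu=1$ near the energy $\mu$.

The total Chern number vanishes, so the half-plane hopping matrix has zero flow over the full zone. A continuous family of compact perturbations can then make it invertible for all $k$ [24]. Truncating this family gives a finite-range, symmetry-breaking boundary term $v$ that opens a gap at zero.

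In each segment, use $v$ if the soft spin has $\sigma^y=1$, and $\mathcal Tv\mathcal T^{-1}$ if it has $\sigma^y=-1$. The resulting many-body Hamiltonian has PTRS and the form (1).

At $\delta=0$ all the soft $\sigma^y$ are conserved. Each of the two types of domain wall between $v$ and $\mathcal Tv\mathcal T^{-1}$ has only discrete levels in the gap. Choose an energy $e$ in the gap that avoids them.

For large $\ell$, a partition of unity on the scale $\ell$ shows that a fixed neighborhood of $e$ is free of spectrum for every sequence of signs. States with more bosons, or with other flipped spins, lie much higher. So $H\ge0$ has an odd-sector gap at $\mu+e$, although $\nu=1$.

For any $\delta>0$ the boundary is admissible, and the theorem says that this gap is filled. However, $H$ converges in the strong resolvent sense as $\delta\to0$. The spectral weight of any fixed odd state near $\mu+e$ therefore tends to zero. The index protects the spectrum, but it does not bound the weight seen by a given probe.

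## V. Conclusion and discussion

We have extended the bosonic $\mathbb Z_2$ index to exact many-body bands and proved its bulk-boundary correspondence, together with the Chern analogue. Quasiparticle number need not be conserved, and the boundary interactions can be arbitrarily strong as long as the vacuum remains stable. Decay can hide an edge branch inside a continuum, as in Ref. [9]. Within our setting it cannot open a gap or change the index of the branches outside the continua.

The theorem assumes finite-dimensional cells, a ground state that can be dressed into a product state, and $E<2\Delta$. In particular, a condensate must have its phase pinned. With gapless phonons the many-body continuum covers the band gap, and the meaningful question concerns linewidths, which we have not addressed.

Two extensions remain open. Lemma 4 allows any finite number of particles below the level considered, which suggests an index for bands above bulk continua. The corresponding statement for surfaces of three-dimensional systems also remains to be proved.

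## Appendix A: Proofs of Lemmas 1 and 2

*Lemma 1(i).* We may take $B_n=0$ and, by separating Hermitian and anti-Hermitian parts, $A_n$ Hermitian. By quasi-locality, matrix elements that stay away from zero must have bounded $N$ and bounded distance. The hypothesis therefore implies that the supremum $a_n$ of their moduli tends to zero.

Let $A_n'$ be a Hermitian $(R,m)$-local operator within $\epsilon$ of $A_n$. Among configurations with $N\le m$, a ball $\mathcal B$ of radius $lR$ has at most $w(l)$ elements, where $w$ is a polynomial. Each column of $(A_n')^l$ is determined within one such ball. The Schur test gives
$$
\|A_n'\|\le w(l)^{1/l}\sup_{\mathcal B}\|1_{\mathcal B}A_n'1_{\mathcal B}\|\le w(l)^{1/l}\,[\epsilon+w(l)a_n].
$$
Fix $l$ with $w(l)^{1/l}\le2$. Then $\limsup\|A_n\|\le3\epsilon$, and $\epsilon$ is arbitrary.

*Lemma 1(ii).* The operator $H\otimes1+1\otimes H$ is an admissible Hamiltonian on two copies of the lattice, with the same constants. Use the same standard approximant on both sides of Eq. (4). Once the separation is large enough, no truncated term meets both parts, and the matrix elements agree exactly. Likewise, no truncated boundary term meets a receding part.

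*Lemma 2(i).* Let $f$ vanish on $S^\pm$, so that $f(H^\pm)=0$. Translating a pair of configurations away from the edge shows that all matrix elements of $f(H_b^\pm)$ vanish.

For a periodic boundary, let $f$ vanish on $S^-$, and translate one of two parts along the edge. Equation (4) shows that $f(H\otimes1+1\otimes H)$ vanishes on the odd sector. The spectrum of $H\otimes1+1\otimes H$ in that sector is $S_2$.

*Lemma 2(ii)–(iv).* By Lemma 1(i), it suffices to show that the operator is $\simeq0$ when the relevant size diverges. We pass to subsequences as needed.

If the diameter diverges, the configuration splits into two distant parts. Equation (4) then gives zero under the hypothesis of (ii) or (iv). If the diameter is bounded and the height diverges, the limit is $f(H_b^-)=0$, which completes (iv).

For (iii), separate the cells of diverging height from the others. The limiting Hamiltonian is $H_b$ or $H\otimes1+1\otimes H_b$, and both are bounded below by $\Delta$.

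## Appendix B: Proof of Lemma 3

Take $W=0$. Choose a frame of $P$ that is smooth for $0\le k\le2\pi$ and periodic in $k_y$. At each $k$ it defines an isometry $U$, a convolution in $y$ with rapidly decaying kernel.

The operator $\chi_0P\chi_0$ has the same nonzero spectrum as $G=U^\dagger\chi_0U$. The difference $G-\vartheta_0=U^\dagger(\chi_0U-U\vartheta_0)$ is trace class and continuous in $k$. This proves discreteness.

Summing the weights of the translated Wannier functions below the cut gives
$$
\mathrm{Tr}(G-\vartheta_0)=-\bar y(k),\qquad\bar y(k)=\frac1{2\pi}\oint A_y\,dk_y .
$$
The spectral flow is the change of the integer [25]
$$
\iota(k)=\mathrm{Tr}[\theta_{1/2}(G)-\vartheta_0]=\mathrm{Tr}[\theta_{1/2}(G)-G]-\bar y(k).
$$
The first trace on the right depends only on the spectrum of $G$. It is thus independent of the frame and periodic in $k$. Hence $\mathrm{sf}_{2\pi}=-[\bar y(2\pi)-\bar y(0)]=-C$.

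At $k=0,\pi$, repeat the construction with a frame of Kramers pairs, giving $\bar y^K$ and $\iota^K$. Both projectors in $\iota^K$ commute with an antiunitary of square $-1$, so $\iota^K$ is even. Since $\iota-\iota^K=\bar y^K-\bar y$,
$$
\mathrm{sf}_\pi=[\bar y^K(\pi)-\bar y^K(0)]-[\bar y(\pi)-\bar y(0)]\bmod2 .
$$
By Stokes' theorem this is Eq. (5).

## Appendix C: Boundaries without periodicity

Suppose $\nu(E)=1$ and $E\notin S^-$. By Eq. (3), these properties and the hypotheses of the theorem survive changes of the interaction that are small in the norm $J_0$.

We may thus assume a finite range $R$. We may also round the boundary terms, preserving Eq. (1) and PTRS, so that those starting in a given column take only finitely many values up to translation. The boundary is then a sequence of letters from a finite alphabet.

Fix $\ell$. Far enough to the right, every word of length $\ell$ that appears does so infinitely often. Choose two distant occurrences of one such word, and repeat periodically the stretch from the start of the first to the start of the second. This gives a periodic boundary $H^{(\ell)}$, all of whose words of length $\ell$ occur infinitely often in $H$.

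We first check admissibility. Divide the half-plane into segments $\Lambda$ of $\ell$ columns. Let $N_{\partial\Lambda}$ count the excited cells of $\Lambda$ within $R$ columns of its ends.

The terms of $H^{(\ell)}$ inside $\Lambda$ coincide with those inside some segment of $H$. Applying Eq. (2) to states excited only in that segment bounds their sum below by $cN_\Lambda-JN_{\partial\Lambda}$. The terms joining different segments are bounded below by $-J\sum_\Lambda N_{\partial\Lambda}$.

Averaging over the $\ell$ positions of the division gives
$$
H^{(\ell)}\ge(c-4JR/\ell)\,N .
$$
So the $H^{(\ell)}$ are admissible with uniform constants for large $\ell$.

Choose $f$ with $f(E)=1$ and $f(H^-)=0$. Take a standard approximant of accuracy $\epsilon$, with the same formula for $H$ and all $H^{(\ell)}$. Its matrix elements depend only on the unordered blocks and on the letters within a fixed distance of each block.

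For large $\ell$, any such collection of words can be found in $H$ at widely separated places. Every odd-sector matrix element of the approximant for $H^{(\ell)}$ thus also occurs for $H$, and is at most $\epsilon$. Those of $f(H^{(\ell)})$ are then at most $2\epsilon$.

By Lemma 1(i), $f(H^{(\ell)})\to0$ in norm on the odd sector. So $E$ is outside the odd spectrum of $H^{(\ell)}$ for large $\ell$, contradicting the periodic case. The proof for $C\ne0$ is identical.

## Appendix D: Dressing of weakly coupled lattices

Let $H_0$ be a sum of identical on-site terms with unique ground state $|0\rangle$, ground-state energy zero and gap $c_0$. Let $V=\sum_XV_X$ have finite range and uniformly bounded terms, and be translation invariant away from the edge. The $V_X$ need not annihilate the vacuum.

Dressings and quasiparticle bands for such systems are known [26,27]. We derive the form needed here by quasi-adiabatic continuation [28,29].

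Choose a real even Schwartz function $w$ with $\int w=1$ whose Fourier transform is supported in $(-c_0/2,c_0/2)$. Put $w_1(u)=\theta_0(u)-\int_{-\infty}^uw$. In a finite volume let $H_s=H_0+sV$ and $O(u)=e^{iuH_s}Oe^{-iuH_s}$, and define
$$
\partial_s\,\mathcal U_s=i\left[\int w_1(u)V(u)\,du\right]\mathcal U_s,\qquad\mathcal U_0=1 .
$$
Integration by parts gives
$$
\partial_s(\mathcal U_s^\dagger H_s\,\mathcal U_s)=\sum_XO_{X,s},\qquad O_{X,s}=\mathcal U_s^\dagger\int w(u)V_X(u)\,du\ \mathcal U_s .
$$
While the gap exceeds $c_0/2$, $\mathcal U_s$ transports the ground state [29]. The vacuum is then an eigenvector of each $O_{X,s}$, with some eigenvalue $e_{X,s}$.

The Lieb–Robinson estimates of Refs. [29,30] state that $O_{X,s}$ is within $O(\rho^{-\infty})$ of an operator supported within distance $\rho$ of $X$, uniformly in volume and in $|s|\le1$. They also give convergence in infinite volume and continuity in $s$. Changing the Hamiltonian at distance $\rho$ changes $O_{X,s}$ by $O(\rho^{-\infty})$.

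Take the partial vacuum expectation of $O_{X,s}-e_{X,s}$ over the cells farther than $\rho$ from $X$. The result annihilates the local vacuum. Its differences at successive $\rho$ express $O_{X,s}-e_{X,s}$ as a rapidly decaying sum of terms of the form (1). Integrating over $s$,
$$
\mathcal U_t^\dagger H_t\,\mathcal U_t=\text{const}+H_0+t\tilde V_t,\qquad\pm\tilde V_t\le J'N ,
$$
with $J'$ independent of the volume. For $|t|<c_0/(2J')$ this keeps the gap above $c_0/2$. By continuity the construction is valid throughout that range, and the result is admissible.

The differences between half-plane and bulk terms decay rapidly with height. Assigning them to sets enlarged to reach $y=0$ gives a boundary in the sense of Sec. II A. The construction respects translations. It also respects PTRS, since $w$ is even and $w_1$ is odd.

Finally, $\tilde V_t\to\tilde V_0$ in the norm $J_0$. Because $\int w=1$, the matrix elements of $\tilde V_0$ between degenerate eigenstates of $H_0$ are those of $V$ with its vacuum expectation subtracted. This is what Eq. (17) uses.
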